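# Uniform Prediction of Resonance-Assisted Tunneling Rates with Controlled Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decay rate of a regular state that tunnels across a nonlinear resonance chain into a leaky region. The formula contains classical actions and frequencies and one number describing the leak. For systems whose regular region is governed by the resonance normal form, we prove that its relative error vanishes semiclassically. This holds uniformly from perturbative to finite resonance strength and through the resonance peaks. The existing closed-form prediction diverges at the peaks, lacks a factor equal to the order of the resonance, and is in general wrong by an exponential factor at finite strength. We also obtain the height and area of each peak. Beyond a sharp threshold the area does not depend on the leaky region.

---

Regular and chaotic motion coexist in the phase space of a typical Hamiltonian system. No trajectory passes from one to the other, but waves do so by dynamical tunneling [1, 2]. This limits the lifetime of regular states. Nonlinear resonance chains can shorten that lifetime by orders of magnitude, as measured in microwave and optical cavities [3].

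The rate $\gamma_m$ of the $m$th regular state is usually computed by perturbation theory in the resonance coupling [4–7] or by diagonalizing an integrable approximation [8]. Complex-path amplitudes for crossing a chain were found by Brodier, Schlagheck, and Ullmo [4] and by Le Deunff, Mouchet, and Schlagheck [9]. Fritzsch, Bäcker, Ketzmerick, and Mertig [10] developed them into a closed formula for $\gamma_m$, and this approach was later applied to microdisks [11].

That formula has no error estimate, even within the normal form on which it rests. Its actions are of lowest order in the resonance strength. It infers the rate from a state of the closed system, and it is infinite at the peaks, where the effect is largest.

In this paper we solve the open problem for the same normal form, to all orders in the resonance strength and with a proved relative error. Rigorous Airy-type connection formulas for recurrences are known [12, 13], but they require separated turning points, which merge for weak resonances. We therefore cross each torus in a single step.

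*Overview* — The result is

$$
\gamma_m=\frac{\gamma_{\rm rat}}{1+\big|Z+\sqrt{1+Z^2}\big|^2},\tag{1}
$$

where the root is chosen so that the modulus is at least one. There are three ingredients.

(i) The quantizing torus has action $I_m=\hbar(m+\frac12)$ and frequency $\omega_m$. Its normalization involves the factor

$$
g_m=\frac{\sqrt{2\pi}}{m!}\Big(\frac{m+1/2}{e}\Big)^{m+1/2},
$$

known from potential wells [14].

(ii) The partner torus lies at the same energy beyond the $r$:$s$ chain, with action $I_{\rm rat}$ and frequency $\omega_{\rm rat}$. A state on it decays at the rate

$$
\gamma_{\rm rat}=\frac{r|\omega_{\rm rat}|}{2\pi}\,T\,e^{-2S/\hbar}.\tag{2}
$$

Here $S$ is the tunneling action to the leak, and $T$ describes the leak itself.

(iii) The action $\sigma$ between the tori and their detuning $\nu$ enter through

$$
Z=\sqrt{\frac{|\omega_{\rm rat}|}{g_m|\omega_m|}}\;e^{\sigma/\hbar}\,\sin\!\Big(\pi\nu+\frac{i}{4}Te^{-2S/\hbar}\Big).\tag{3}
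$$

*Basic setting* — We consider one degree of freedom, possibly with periodic driving. The regular island contains an $r$:$s$ chain with $r\ge4$. Let $(\theta,I)$ be action-angle coordinates in the co-rotating frame, with basis states at $I_n=\hbar(n+\frac12)$. As in the analytic part of Ref. [10], the leaky region $\mathcal L$ is $I\ge I_{\mathcal L}$.

Matrix elements between two states of $\mathcal L$ are restricted only by condition (B) below. They may depend on time, generate chaos, and absorb. A metastable state with complex (quasi)energy $E$ decays at the rate $\gamma=-2\,{\rm Im}E/\hbar$.

*Integrable approximation* — All other matrix elements are taken from the normal form

$$
\mathcal H=H_0(I)+2a(I)\cos r\theta,\qquad a(I)=V(I/I_{r:s})^{r/2},
$$

with a real polynomial $H_0$ and $V>0$. This defines the model to which our error bounds refer.

Put $\Delta=r\hbar$. The standard quantization [7, 8] couples the sites $x\in I_m+\Delta\mathbb Z$, $x>0$, by

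$$
[E-H_0(x)]\psi(x)=\tilde a(x+\tfrac\Delta2)\psi(x+\Delta)+\tilde a(x-\tfrac\Delta2)\psi(x-\Delta),\tag{4}
$$

where $\tilde a(I_n+\frac\Delta2)^2=V^2(\hbar/I_{r:s})^r(n+r)!/n!$. For a driven system, $\psi$ is the relevant Fourier component of the Floquet state.

Let $x_*$ be the last site below $I_{\mathcal L}$. As in Ref. [5], only this site couples the chain to the rest of the system. Eliminating the rest gives an exact boundary condition with a self-energy $\Sigma$,

$$
\tilde a(x_*+\tfrac\Delta2)\,\psi(x_*+\Delta)=\Sigma(E)\,\psi(x_*).\tag{5}
$$

Let $E_m$ be the energy of the torus of $\mathcal H$ with action $I_m$. In the barriers, where $|E-H_0|>2a$, define

$$
\kappa={\rm arccosh}\frac{|E-H_0|}{2a},\qquad v=2a\sinh\kappa .
$$

At $E=E_m$, the action $\sigma$ is $r^{-1}\int\kappa\,dI$ across the barrier between the tori. The action $S$ is the same integral from the outer turning point of the partner torus to $x_*$.

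To define the detuning we cut the chain, that is, impose $\psi=0$ at a site. Choose sites $x_a<x_b$ between the tori, at small fixed distances from the quantizing and the partner torus, respectively.

- Let $\bar E$ be the level nearest $E_m$ of the inner chain $x<x_b$.
- Let $\tilde E$ be the level nearest $\bar E$ of the outer chain $x>x_a$, with $\Sigma$ frozen at $\Sigma(\bar E)$.

Then

$$
\nu=\frac{\bar E-{\rm Re}\tilde E}{\Delta\,\omega_{\rm rat}},\qquad T=\frac{2v\,|{\rm Im}\Sigma(\bar E)|}{|\lambda-\Sigma(\bar E)|^2},\tag{6}
$$

with $v$ and $\lambda={\rm sgn}(E_m-H_0)\,ae^{\kappa}$ evaluated at $x_*$ and $E_m$.

Below, $c$ and $C$ are positive constants and $n_0\ge2$ is any fixed number. We assume:

(A) For $I\le I_{\mathcal L}$ the shell $\mathcal H=E_m$ consists of the quantizing torus and one partner torus further out. On both $\partial_I\mathcal H\ne0$, and neither touches $I_{\mathcal L}$. This holds uniformly over a compact set of classical parameters, which may extend to $V=0$. We take $V\ge\hbar^{n_0}$, and either $m$ fixed or $I_m\ge c$.

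(B) For $|E-\bar E|<\hbar^{n_0}$, $\Sigma$ is analytic, ${\rm Im}\Sigma<0$, and $|\lambda-\Sigma|\ge c$. Thus the leak absorbs and supplies no further long-lived level at $\bar E$.

**Theorem.** Assume (A) and (B), with the cuts close enough to their tori, and put $\varepsilon=\hbar(1+|\ln V|)$. For small $\hbar$, Eqs. (4) and (5) have an eigenvalue exponentially close to $\bar E$. The nearest one has the rate (1), up to a factor $1+O(\varepsilon)$, uniformly in $\nu$ and $V$. In a fixed neighborhood of $Z=\pm i$ the factor is $1+O(\sqrt\varepsilon)$. Moreover,

$$
\nu=\frac{I_{\rm rat}-I_m}{r\hbar}+O(\hbar)\pmod 1 .\tag{7}
$$

Note that $\varepsilon=O(\hbar)$ at fixed $V$, and $\varepsilon=O(\hbar|\ln\hbar|)$ throughout.

*WKB construction* — We prove the theorem in five steps, working with complex energies $E=E_m+O(\hbar)$. The symbol $\lesssim$ denotes a bound up to a fixed power of $\hbar$, and the exponent $N$ can be taken arbitrarily large. Put $\Lambda=\varepsilon/\hbar^2$, so that $\sigma/\hbar$ and $S/\hbar$ exceed $c\Lambda$.

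The Wronskian

$$
W(f,g)=\tilde a(x+\tfrac\Delta2)\,[f(x)g(x+\Delta)-f(x+\Delta)g(x)]
$$

of two solutions is independent of $x$. Summation by parts gives two identities. If $L$ and $R$ vanish at a left and a right cut, then at a zero of $W(L,R)$

$$
\partial_EW(L,R)=-\sum_xL(x)R(x).\tag{8}
$$

An eigenvector with the boundary condition (5) satisfies

$$
\hbar\gamma\sum_{x\le x_*}|\psi(x)|^2=-2\,{\rm Im}\Sigma\;|\psi(x_*)|^2.\tag{9}
$$

**(i) Barriers.** This step is the standard discrete WKB approximation [12]. Put $\beta=a^2/(E-H_0)^2$ and $\eta_0=\frac12(1+\sqrt{1-4\beta})$. For

$$
\eta(x)=\frac{\tilde a(x-\frac\Delta2)\psi(x-\Delta)}{[E-H_0(x)]\psi(x)},
$$

Eq. (4) becomes

$$
\eta(x)=1-\frac{\beta(x+\frac\Delta2)+O(\hbar^2)}{\eta(x+\Delta)}.\tag{10}
$$

Where the numerator is bounded in modulus by $\beta_1<\frac14$, this map is a strict contraction of the set $|\eta|\ge\frac12(1+\sqrt{1-4\beta_1})$. Taylor expansion shows that

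$$
\eta_0(x-\tfrac\Delta2)\Big[\frac{1-4\beta(x)}{1-4\beta(x-\Delta)}\Big]^{1/4}
$$

solves Eq. (10) up to $O(\hbar^2)$. By contraction, the exact $\eta$ approaches it geometrically, up to $O(\hbar^2)$.

We multiply the ratios $\psi(x)/\psi(x-\Delta)$, using the midpoint rule for $\ln a$ and $\ln\eta_0$ and the trapezoidal rule for $\ln(E-H_0)$. Since $|E-H_0|\eta_0=ae^\kappa$ for real $E$, this gives, up to normalization,

$$
\psi(x)=(\pm1)^k\,v^{-1/2}e^{-d(x)/\Delta}\,[1+O(\hbar)].\tag{11}
$$

Here $k$ numbers the sites, $\pm$ is the sign of $E_m-H_0$, and $d$ is the integral of $\kappa$ from the torus away from which $\psi$ decays. Complex $E$ is covered by analytic continuation.

Equation (11) holds at a fixed distance from a cut, and it propagates from data already of this form. The same argument applies in the opposite direction. For $I_m\ge c$ it covers the solution starting at the lowest site, because $\tilde a\le a$ preserves the contraction there. All estimates are uniform in $V$.

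**(ii) Crossing a torus.** Consider a torus at $I\ge c$ with action $J(E)$ and frequency $\omega$. Let $U$ be a small neighborhood of its allowed interval, and set $d=0$ on that interval. Let $R$ and $L$ be solutions, analytic in $E$, with the form (11) on its right and left, respectively. We prove three statements.

(a) There is an analytic $\hat\nu=(J-I_m)/\Delta+O(\hbar)$ such that

$$
W(L,R)=\pm2\sin(\pi\hat\nu)\,[1+O(\hbar)]+O(\hbar^N).\tag{12}
$$

To the left of the torus, $R$ equals $(\pm1)^kv^{-1/2}e^{d/\Delta}$ times an expression of this same form.

(b) If $L$ and $R$ vanish at cuts, then at a zero of $W(L,R)$

$$
L=\pm R\,[1+O(\hbar)],\qquad\sum_xR^2=\frac{2\pi}{\Delta|\omega|}[1+O(\hbar)].\tag{13}
$$

(c) Transfer matrices within $U$ are $O(e^{\delta\Lambda})$, where $\delta$ can be made small by shrinking $U$.

We first make the coupling constant. The function $\tilde a^2$ is a product of $r$ linear factors. For one factor, $p(x)p(x+\Delta)=x+\frac\Delta2+b$ is solved by

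$$
p=\sqrt{2\Delta}\;\frac{\Gamma(z+3/4)}{\Gamma(z+1/4)},\qquad z=\frac{x+b}{2\Delta}.
$$

Hence there is an analytic $\xi$ with $V\xi(x)\xi(x+\Delta)=\tilde a(x+\frac\Delta2)$ and $V\xi^2=a\,[1+O(\hbar^2)]$. For $\chi=\xi\psi$, Eq. (4) reads exactly

$$
V[\chi(x+\Delta)+\chi(x-\Delta)]=u(x)\chi(x),\qquad u=(E-H_0)/\xi^2.\tag{14}
$$

Using $V\xi^2$ in place of $a$ changes $J$ and $d$ by $O(\hbar^2)$.

By (A), $u'\neq0$ on $U$. We may take $u'>0$, after multiplying $\chi$ by $(-1)^k$ if necessary. Then $u^{-1}$ is analytic near $[-2V,2V]$ and, for real $E$, preserves the sign of the imaginary part. The complexified torus $X(t)=u^{-1}(2V\cosh t)$ is defined for $|{\rm Re}\,t|\le t_0$, where $2V\cosh t_0=2V+c_0$ with a small fixed $c_0$. We choose $U$ so that $|u|\le2V+c_0/2$ on it.

In analogy with Schläfli's integral for Bessel functions [15], set

$$
f_\pm(x)=\frac{1}{i\sqrt{2\pi\Delta}\,\xi(x)}\int_{C_\pm}A(t)\,e^{\Phi/\Delta}dt,\qquad\Phi=\int_0^tX\,dt'-xt,\tag{15}
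$$

with the polygonal contours

$$
\begin{aligned}
C_+&:\ t_0-i\pi\to-i\pi\to i\pi\to t_0+i\pi,\\
C_-&:\ -t_0\to0\to2\pi i\to-t_0+2\pi i .
\end{aligned}
$$

The residual in Eq. (14) multiplies the integrand by $u(x)-u(X)=(x-X)\,q(x,X)$. We integrate by parts repeatedly, using $(x-X)e^{\Phi/\Delta}=-\Delta\partial_te^{\Phi/\Delta}$. The amplitude of the residual becomes $\sum_{j=1}^N\Delta^jF_j(X,t)+O(\hbar^{N+1})$, where

$$
F_1=\partial_t(qA),\qquad F_{j+1}=\partial_t\frac{F_j(x,t)-F_j(X,t)}{x-X}.
$$

Since $F_1(X,t)=u'A'+\frac12u''X'A$, the sum can be cancelled order by order by the choice of $A'/A$. Each coefficient of $A'/A$ is $2\pi i$-periodic, and each of its terms contains a derivative of $X$. It is therefore $O(V\cosh{\rm Re}\,t)$ and has a bounded integral along the contours. Thus $A=u'(X)^{-1/2}[1+O(\hbar)]$, uniformly in $V$. On the lattice, the shift $t\to t+2\pi i$ multiplies the integrand by a constant $e^{2\pi i\hat\nu}$, with $\hat\nu$ as in (a).

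We now evaluate $f_+$ for real $E$. On the imaginary axis ${\rm Re}\,\Phi=0$. For ${\rm Re}\,t>0$, ${\rm Re}\,\Phi$ decreases from the real axis to the lines ${\rm Im}\,t=\pm\pi$, because its derivative with respect to ${\rm Im}\,t$ is $-{\rm Im}X$. Along these lines its slope is $u^{-1}(-2V\cosh{\rm Re}\,t)-x$. There are three cases.

- To the right of the torus, move the vertical segment to ${\rm Re}\,t=\kappa$. The maximum is the saddle $t=\kappa$, with $\Phi=-d$ and $\Phi''=2V\sinh\kappa/u'$. It gives Eq. (11).
- In the allowed interval, ${\rm Re}\,\Phi\le0$ on $C_+$.
- To the left, the maxima are the saddles $\kappa\pm i\pi$, with ${\rm Re}\,\Phi=d$. The two horizontal legs combine exactly into a multiple of $\sin\pi\hat\nu$ and give $2\sin(\pi\hat\nu)(-1)^kv^{-1/2}e^{d/\Delta}[1+O(\hbar)]$. The vertical segment is $\lesssim1$.

The saddle evaluations hold at a fixed distance from the allowed interval, where $|\Phi''|\ge c$. The bounds on ${\rm Re}\,\Phi$ hold on all of $U$. At the ends of the contour, ${\rm Re}\,\Phi$ lies below its maximum by at least $c$, so the boundary terms are negligible.

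The contour $C_-$ is the mirror image under $t\to i\pi-t$. Accordingly, on the left $f_-$ is $e^{i\pi\hat\nu}$ times the form (11). A complex energy shift $O(\hbar)$ multiplies the integrands by a factor $\lesssim1$ with bounded logarithmic derivatives, so these conclusions persist.

Let $D=d$ on the right and $D=-d$ on the left. We have shown that $|f_\pm|\lesssim e^{\mp D/\Delta}$, with residuals $\lesssim\hbar^Ne^{\mp D/\Delta}$.

To pass to exact solutions, take $E$ on a circle of radius $C\hbar$ about $E_m$ on which $|\sin\pi\hat\nu|\ge c$. There $|W(f_+,f_-)|\ge c$. Write $R=c_+f_++c_-f_-$ on each pair of neighboring sites. In one step, the changes of $c_+$ and of $c_-$, the latter weighted by $e^{2D/\Delta}$, are

$$
\lesssim\hbar^N\big(|c_+|+|c_-|e^{2D/\Delta}\big).
$$

At the right end of $U$ we have $c_+=1+O(\hbar)$ and $|c_-|e^{2D/\Delta}\lesssim1$. The weight $e^{2D/\Delta}$ does not increase to the left, and it falls exponentially in the barrier. On a slightly smaller $U$ we therefore obtain

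$$
|R-c_Rf_+|\lesssim\hbar^Ne^{-D/\Delta},\qquad c_R=1+O(\hbar).\tag{16}
$$

We may take $c_R$ to be $R/f_+$ at a fixed site on the right, which is analytic in $E$. The maximum principle then extends Eq. (16) to the interior of the circle. The same holds for $L$ and $f_-$. This proves (a). Since $L$ and $R$ form a fundamental system on the circle, (c) holds there, and hence inside.

At a zero of $W$, Eqs. (8) and (12) give $|\sum LR|=2\pi[1+O(\hbar)]/(\Delta|\omega|)$. There are $O(1/\hbar)$ sites and $LR$ decays outside $U$, so some site of $U$ has $|LR|\ge c$.

Next, $f_+-f_-$ equals $e^{2\pi i\hat\nu}-1$ times the integral (15) along $-t_0\to0\to-i\pi\to t_0-i\pi$. That integral is $\lesssim e^{d/\Delta}$, and $\sin\pi\hat\nu=O(\hbar^N)$ at the zero. After rescaling $L$ and $R$ by factors $\pm1+O(\hbar)$, we thus have

$$
|L-R|\lesssim\hbar^Ne^{d/\Delta},\qquad\min(|L|,|R|)\lesssim e^{-d/\Delta}.
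$$

Multiplying these bounds and dividing by $|LR|\ge c$ shows that the constant ratio $L/R$ is $1+O(\hbar)$. This proves (b).

**(iii) The quantizing torus.** Let $R_m$ vanish at $x_b$ and have the form (11) relative to the quantizing torus. We claim that $\bar E=E_m+O(\hbar^2)$ and that, at $\bar E$,

$$
\mathcal N_m:=\sum_{x<x_b}R_m^2=\frac{2\pi}{g_m\Delta|\omega_m|}[1+O(\varepsilon)].\tag{17}
$$

For $I_m\ge c$ this follows from step (ii), since $g_m=1+O(\hbar)$.

For fixed $m$, the couplings near $I_m$ are $O(\hbar^2)$ and the level distances are at least $c\hbar$. Eliminating the other sites gives $\bar E=H_0(I_m)+O(\hbar^3)$, and the normalized eigenvector has $\psi(I_m)=1+O(\hbar^2)$. The same estimate holds for $E_m$, because the first-order deformation of the torus averages to zero.

For $x\ge I_m+\Delta/2$ we have $\beta=O(x^{r-2})$ and $\beta''=O(x^{r-4})$. The estimates of $\eta$ in step (i) therefore hold for every site above $I_m$. At $x=I_m+k\Delta\ge c$, Stirling's formula and the trapezoidal rule give, with relative error $O(\hbar)$,

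$$
\begin{aligned}
\prod_{j=1}^k\tilde a\big(I_m+(j-\tfrac12)\Delta\big)^2&=g_m\exp\Big(\frac2\Delta\int_{I_m}^x\ln a\,dI\Big),\\
\prod_{j=1}^k[\bar E-H_0(I_m+j\Delta)]^2&=\frac{2\pi|\bar E-H_0(x)|}{\Delta|\omega_m|}\exp\Big(\frac2\Delta\int_{I_m}^x\ln|\bar E-H_0|\,dI\Big).
\end{aligned}
$$

In the second product we have factored out $(k!\,\Delta^k)^2$. The product of the $\eta^2$ supplies $(v/|\bar E-H_0|)\exp(\frac2\Delta\int_{I_m+\Delta}^x\ln\eta_0\,dI)$.

On the first cell, the integrals of $\ln(|\bar E-H_0|/a)$ and of $\kappa$ differ by $O(\hbar^2)$, since $a=O(\hbar^2)$ there. Hence $\psi^2=g_m\Delta|\omega_m|e^{-2d/\Delta}/(2\pi v)$ up to a factor $1+O(\varepsilon)$, which is Eq. (17). Statement (c) also holds for $x\le x_a$, because each step costs at most a factor $C/a$ and $x_a$ is small.

**(iv) The leak.** From now on $L$, $R$, and $U$ refer to the partner torus. The solution $L$ vanishes at $x_a$. To define $R$, continue Eq. (4) a small fixed distance beyond $I_{\mathcal L}$ and cut it there. Let $G$ be a solution that vanishes at the right end of $U$, and so grows outward.

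Let $\lambda_-$ and $\lambda_+$ be the values of $\tilde a\,\psi(x_*+\Delta)/\psi(x_*)$ for $R$ and $G$. Step (i) gives $\lambda_+=\lambda+O(\hbar)$ and $|\lambda_+-\lambda_-|=v+O(\hbar)$. The solution $\Psi=R+{\rm const}\cdot G$ that obeys Eq. (5) has

$$
\Psi(x_*)=R(x_*)\,\frac{\lambda_+-\lambda_-}{\lambda_+-\Sigma}.
$$

On $U$, the difference $\Psi-R$ is affine in $(\lambda_+-\Sigma)^{-1}$, with coefficients $O(e^{-2S/\hbar+C\delta\Lambda})$. For frozen $\Sigma$ and $E=E_m+O(\hbar^2)$, the outgoing flux is

$$
-2\,{\rm Im}\Sigma\,|\Psi(x_*)|^2=Te^{-2S/\hbar}[1+O(\varepsilon)].\tag{18}
$$

By Rouché's theorem, the zero $\tilde E$ of $W(L,\Psi)$ lies within $O(e^{-2S/\hbar+C\delta\Lambda})$ of a real zero of Eq. (12). This proves Eq. (7). Furthermore,

$$
W(L,\Psi)=\pm2\sin\frac{\pi(E-\tilde E)}{\Delta\omega_{\rm rat}}\,[1+O(\hbar)].\tag{19}
$$

Indeed, Eq. (19) holds on $|E-\tilde E|=\frac34\Delta|\omega_{\rm rat}|$, and the quotient of $W$ and the sine is analytic inside.

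If $\tilde E=E_m+O(\hbar^2)$, Eqs. (9), (13), and (18) give $-2\,{\rm Im}\tilde E=\hbar\gamma_{\rm rat}[1+O(\varepsilon)]$. The relevant norm is $\mathcal N_{\rm rat}=2\pi/(\Delta|\omega_{\rm rat}|)$.

**(v) Matching.** Let $P$ be the solution starting at the lowest site, scaled so that $P=R_m$ at $\bar E$. By Eq. (11),

$$
w:=W(L,R_m)=\pm e^{-\sigma/\hbar}[1+O(\varepsilon)]
$$

near $\bar E$. Expanding $P$ and $\Psi$ in $R_m$ and $L$ shows that they are proportional exactly when

$$
W(P,R_m)\,W(L,\Psi)=w^2\,\frac{P(x_a)}{R_m(x_a)}\,\frac{\Psi(x_b)}{L(x_b)}.\tag{20}
$$

We solve this for $|E-\bar E|\le\rho=e^{-c_1\Lambda}$, choosing $\delta\ll c_1\ll\min(\sigma,S)/(\hbar\Lambda)$. By (c) and Cauchy's estimates, the solutions near either torus vary only by $O(\rho e^{C\delta\Lambda})$ on this disc. With exponentially small relative errors, we therefore have $P(x_a)=R_m(x_a)$ and, by Eq. (8), $W(P,R_m)=-\mathcal N_m(E-\bar E)$.

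The energy dependence of $\Sigma$ is also negligible. By (B), $\tau=1/(\lambda-\Sigma)$ maps into the lower half-plane, so the Schwarz–Pick lemma gives

$$
|\tau(E)-\tau(\bar E)|\le C\rho\,\hbar^{-n_0}|{\rm Im}\,\tau(\bar E)|.
$$

Since $T=2v|{\rm Im}\,\tau(\bar E)|$, both the flux and $W(L,\Psi)$ change by an exponentially small fraction of $Te^{-2S/\hbar}$.

Suppose first that $|\bar E-\tilde E|\ge\rho/2$. Rouché's theorem gives one solution of Eq. (20) within $\rho/4$ of $\bar E$, and it satisfies $E-\bar E=O(e^{-2\sigma/\hbar+C\delta\Lambda}/\rho)$. Its eigenvector is $P=B\Psi$, with $B=w/W(L,\Psi)$ up to an exponentially small relative error. As $B$ is exponentially small, the norm is $\mathcal N_m$ to the same accuracy. Equations (9), (18), and (19) then give $\gamma_m=\gamma_{\rm rat}[1+O(\varepsilon)]/(4|Z|^2)$. This is Eq. (1), because $|Z|$ is exponentially large.

Suppose next that $|\bar E-\tilde E|<\rho/2$. Now Eqs. (8) and (13) apply to the partner torus as well, and Eq. (20) becomes

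$$
(E-\bar E)(E-\tilde E)=K^2,\qquad K=\frac{e^{-\sigma/\hbar}}{\sqrt{\mathcal N_m\mathcal N_{\rm rat}}}.
$$

For $y=(E-\bar E)/K$ this reads $y(y+2Z)=1$, up to an irrelevant sign of ${\rm Re}Z$. Both $Z$ and the right side carry factors $1+O(\varepsilon)$. By Rouché's theorem there are two eigenvalues, corresponding to the two roots. The nearer one has $|y|^{-1}=|Z+\sqrt{1+Z^2}|$.

Between the cuts its eigenvector is $R_m+p'L$, with $p'=W(P,R_m)/w$. The weights on the partner and the quantizing torus thus have the ratio $|p'|^2\mathcal N_{\rm rat}/\mathcal N_m=|y|^2$. Equations (9) and (18) yield

$$
\gamma_m=\gamma_{\rm rat}\,\frac{|y|^2}{1+|y|^2},\tag{21}
$$

which is again Eq. (1). Finally, $-\ln|y|=|{\rm Re}\,{\rm arcsinh}\,Z|$. A relative change $O(\varepsilon)$ of $Z$ alters this by $O(\varepsilon)$ away from $Z=\pm i$, and by $O(\sqrt\varepsilon)$ near these points. This completes the proof. ∎

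The theorem extends to several $r$:$s$ chains, which occur when the frequency $H_0'$ is not monotonic. The shell then contains further tori, with actions $J_j$. Suppose that they obey the conditions in (A), and that all but one of the partner tori have $|\sin\pi\nu_j|\ge c$, where $\nu_j=(J_j-I_m)/\Delta$.

By (a) and Eq. (16), a decaying solution keeps the form (11) across such a torus and is divided by $\pm2\sin\pi\nu_j$. These tori can therefore be counted as parts of the barriers in steps (iv) and (v). Equation (1) holds with the remaining torus as partner. The actions are summed over the barriers crossed, and $e^{-\sigma/\hbar}$ and $e^{-S/\hbar}$ each acquire a factor $|2\sin\pi\nu_j|^{-1}$ per torus crossed.

*Analytic result* — For one chain and $|\sin\pi\nu|\ge c$, the theorem gives

$$
\gamma_m=g_m\frac{r|\omega_m|T}{2\pi}\,\frac{e^{-2(\sigma+S)/\hbar}}{4\sin^2[\pi(I_{\rm rat}-I_m)/(r\hbar)]}\,[1+O(\varepsilon)].\tag{22}
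$$

We evaluate this for $H_0=(I-I_{r:s})^2/(2M)$ and fixed $m$, with $E=H_0(I_m)$.

First we need $T$. Continue the normal form a small fixed distance into $\mathcal L$ and add $-i\hbar/2$ to its diagonal there. The rate is then the probability on $\mathcal L$, as in Refs. [8, 10], but for the decaying state. Step (i) gives $\Sigma=a^2/\lambda+O(\hbar)$, and ${\rm Im}\Sigma<0$ for ${\rm Im}E>-\hbar/2$, so (B) holds. Summing the absorbed probability gives

$$
T=\frac{\hbar}{v\,(e^{2\kappa}-1)}\,[1+O(\hbar)].\tag{23}
$$

For the actions we expand $\ln\eta_0$ in powers of $\beta$ and define

$$
Q=-\int_{I_m+\Delta}^{x_*}\ln\eta_0\,dI=\sum_{j\ge1}\frac1{2j}\binom{2j}{j}\int_{I_m+\Delta}^{x_*}\beta^j\,dI,\tag{24}
$$

along a path that passes above the partner torus. For $V$ below an $\hbar$-independent threshold, $|\beta|<\frac14$ on the path and the series converges. Every term is elementary, since $\beta$ is rational.

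Now deform the path onto the real axis. There $(E-H_0)\eta_0/a$ has modulus $e^\kappa$ in the barriers. On the allowed interval it has modulus one, and its phase follows the angle $r\theta$ along the torus. Real and imaginary parts give

$$
\begin{aligned}
\sigma+S&=\frac1r\int_{I_m}^{x_*}\ln\frac{|E-H_0|}{a}\,dI-\frac{{\rm Re}\,Q}{r}+O(\hbar^2),\\
I_{\rm rat}&=2I_{r:s}-I_m-\frac{{\rm Im}\,Q}{\pi}+O(\hbar^2).
\end{aligned}\tag{25}
$$

Setting $Q=0$ returns the closed-form actions of Ref. [10], with $x_*$ in place of $I_{\mathcal L}$.

The correction survives in the classical limit. For $I_m\to0$ one has $\beta=\mu^2z^{r-2}/(1-z)^2$, where $z=I/(2I_{r:s})$ and $\mu=2^{r/2-1}MV/I_{r:s}^2$. The residues at $z=1$ give

$$
I_{\rm rat}=2I_{r:s}\sum_{j\ge0}\frac{[(r-2)j]!}{(j!)^2\,[(r-4)j+1]!}\,\mu^{2j}+O(\hbar).
$$

For $r=6$, the case studied in Ref. [10], and with $\ell=I_{\mathcal L}/(2I_{r:s})$,

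$$
{\rm Re}\,Q=2I_{r:s}\mu^2\Big[\frac{\ell^3}3+\ell^2+3\ell+4\ln(\ell-1)-\frac{\ell}{\ell-1}\Big]+O(\mu^4)+O(\hbar).
$$

*Discussion* — The result improves on the closed formula of Ref. [10] in three respects.

(i) At fixed $V$, that formula omits the factor $\exp[2\,{\rm Re}\,Q/(r\hbar)]$. It also misplaces the peaks by a number of periods that grows like $1/\hbar$.

(ii) Its prefactor differs even as $V\to0$. With $\vartheta=(I_{\mathcal L}-x_*)/\Delta$, the ratio of Eqs. (22) and (23) to that formula is

$$
r\,g_m\,\frac{2\kappa\,e^{2\kappa\vartheta}}{e^{2\kappa}-1}.
$$

The last factor describes the steps that occur when a site enters the leak, and its mean over $\vartheta$ is one. The factor $r$ arises because the $r$ equivalent paths add coherently on every $r$th basis state. For the ground state and $r=6$, $rg_0=6\sqrt{\pi/e}\approx6.45$.

(iii) The peaks are finite. Define

$$
\gamma_{\max}=\frac r\pi\sqrt{g_m|\omega_m\omega_{\rm rat}|}\;e^{-\sigma/\hbar},\qquad Y=\frac{\gamma_{\rm rat}}{2\gamma_{\max}}\propto Te^{(\sigma-2S)/\hbar}.
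$$

Near a peak ${\rm Im}Z=Y$. The imaginary part of $1/y-y=2Z$ turns Eq. (21) into $\gamma_m=\gamma_{\max}|{\rm Im}\,y|$. Since $|y|\le1$, no leak obeying (B) can raise the rate above $\gamma_{\max}$ to leading order. The height at $\nu=0$ is

$$
\gamma_m=\gamma_{\max}\times\begin{cases}Y,&Y\le1,\\ Y-\sqrt{Y^2-1},&Y\ge1.\end{cases}\tag{26}
$$

States of the closed system hybridize equally at every peak [8], which gives $\gamma_{\rm rat}/2$. This is correct only for $Y\le1$. For $\sigma>2S$, and $T$ not exponentially small, it is too large by an exponential factor.

The change at $Y=1$ is the exceptional point familiar from decaying two-level systems and Stark double wells [16], and from microdisks [17]. Equation (3) locates it in terms of the classical resonance.

The area under a peak follows from

$$
y=\frac1\pi\int_{-1}^1\frac{\sqrt{1-z^2}}{Z-iz}\,dz .
$$

Integrating the imaginary part over ${\rm Re}Z$, with the other quantities held fixed across the exponentially narrow peak, gives

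$$
\int\gamma_m\,d\nu=g_m\frac{r|\omega_m|}{2\pi}\,e^{-2\sigma/\hbar}\cdot\frac4\pi\int_0^{\min(Y,1)}\sqrt{1-z^2}\,dz.\tag{27}
$$

For $Y\ge1$ the last factor equals one. The area then depends neither on the position of the leak nor on the dynamics inside it. This removes, for this quantity, the dependence that Ref. [10] identifies as its main source of error.

The scope of the theorem is limited in several ways. It does not bound the error made in replacing the island of a given system, such as the standard map, by the normal form. Nonintegrable terms inside the island can matter at small $\hbar$ [2], and we make no numerical comparison here. States on or within the separatrices, chains of different order inside the island, and the intermediate range $1\ll m\ll1/\hbar$ are not covered. Finally, Eq. (7) locates a peak to a fraction $O(\hbar)$ of the peak spacing, whereas the line shape refers to the exact center defined by Eq. (6).

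*Summary and outlook* — We have obtained an asymptotically exact rate for resonance-assisted decay in the open normal form. One expression covers perturbative and finite resonance strength, the peaks and the intervals between them, and a broad class of leaky regions. It corrects the exponent and the prefactor of the earlier closed formula and determines the height, shape, and area of the peaks. The main open problem is a comparable error bound for islands with chains of different order, where the dynamics no longer reduces to a single recurrence.

---

[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

[2] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[3] S. Gehler *et al.*, Phys. Rev. Lett. **115**, 104101 (2015); H. Kwak *et al.*, Sci. Rep. **5**, 9010 (2015).

[4] O. Brodier, P. Schlagheck, and D. Ullmo, Ann. Phys. (N.Y.) **300**, 88 (2002).

[5] C. Eltschka and P. Schlagheck, Phys. Rev. Lett. **94**, 014101 (2005).

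[6] S. Löck, A. Bäcker, R. Ketzmerick, and P. Schlagheck, Phys. Rev. Lett. **104**, 114101 (2010).

[7] P. Schlagheck, A. Mouchet, and D. Ullmo, arXiv:1105.5362.

[8] N. Mertig, J. Kullig, C. Löbner, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **94**, 062220 (2016).

[9] J. Le Deunff, A. Mouchet, and P. Schlagheck, Phys. Rev. E **88**, 042927 (2013).

[10] F. Fritzsch, A. Bäcker, R. Ketzmerick, and N. Mertig, Phys. Rev. E **95**, 020202(R) (2017); arXiv:1609.09276.

[11] F. Fritzsch, R. Ketzmerick, and A. Bäcker, arXiv:1907.06900.

[12] P. A. Braun, Rev. Mod. Phys. **65**, 115 (1993); O. Costin and R. Costin, SIAM J. Math. Anal. **27**, 110 (1996).

[13] J. S. Geronimo, arXiv:0905.1684; A. Fedotov and F. Klopp, arXiv:1810.04918.

[14] W. H. Furry, Phys. Rev. **71**, 360 (1947).

[15] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Sec. 6.2.

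[16] J. E. Avron, Ann. Phys. (N.Y.) **143**, 33 (1982); V. Grecchi, A. Martinez, and A. Sacchetti, Asymptotic Anal. **13**, 373 (1996); A. Sacchetti, Ann. Phys. (N.Y.) **480**, 170122 (2025).

[17] C.-H. Yi, J. Kullig, and J. Wiersig, Phys. Rev. Lett. **120**, 093902 (2018).
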